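# Equivariant harmonic maps from their initial data: short proofs of the theorems of Burstall and Kilian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall and Kilian proved that a primitive harmonic map of the plane into a $k$-symmetric space is equivariant if and only if it is generated by a degree one potential. We deduce this from uniqueness for ordinary differential equations. The potential is read off from the symmetry and the first derivative of the map at one point, and no extended frame of the given map has to be constructed. We also give a short proof of their main application, that the associated family of a Delaunay surface contains infinitely many non-congruent cylinders with screw-motion symmetry. This second proof uses neither loop groups nor elliptic functions.

## 1. Introduction

We reprove the following two theorems of Burstall and Kilian [BK], in their original generality. The first is their main theorem.

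**Theorem A.** *A primitive harmonic map $\mathbb C\to G/K$ into a $k$-symmetric space of a compact semisimple group $G$ is equivariant if and only if, up to translation by an element of $G$, it is generated by a degree one potential.*

**Theorem B.** *The associated family of every Delaunay surface contains infinitely many pairwise non-congruent immersed cylinders with screw-motion symmetry.*

In Theorem B, a Delaunay surface is an unduloid or a nodoid, as in the standing assumptions of [BK, §6]. The sphere and the circular cylinder must be excluded, since all their associated surfaces have congruent images.

### Previous proofs

The simplest proof of Theorem A known to me is the original one [BK, §2]. Its substantial direction has four steps:

1. Lift the map to an equivariant frame.
2. Insert the spectral parameter into the Maurer–Cartan form and integrate to an extended frame.
3. Derive a conservation law from the Maurer–Cartan equation. This shows that the extended frame is equivariant and produces the potential $\xi$.
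4. Show, by a differential equation in the loop group, that the extended frame differs from $\exp(z\xi)$ by a loop that extends holomorphically to the unit disc.

The recent treatment by Dorfmeister and Wang [DW, §§3–4], which also allows non-compact groups, follows the same route.

The original proof of Theorem B [BK, §§4–6] puts the potential in normal form, computes the metric and the Iwasawa factorisation in elliptic functions, and then analyses the monodromy and its derivative. Kokubu [Ko] gave another proof, using a Kenmotsu-type formula and explicit parametrisations by elliptic functions. Halldorsson [Ha] classified the immersed helicoidal cylinders of constant mean curvature by means of profile curves and elliptic integrals.

### What is new

Only the proofs are new.

For Theorem A, all four steps above are removed. We write down a potential whose map has the same symmetry and the same 1-jet at the origin as the given map. The two maps then solve the same initial value problem, so they coincide. The only result quoted from loop group theory is the Iwasawa decomposition, which is needed to state the theorem.

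For Theorem B, the explicit integration is replaced by the one-line identity (9), which gives the pitch of the screw motion. We also check non-congruence, using an elementary local invariant. We do not recover the explicit formulas of [BK] and [Ko].

No result of [BK] is used, but several ingredients are standard:

- Part (a) of Theorem A′ below is the Symes formula of Burstall and Pedit [BP] together with the easy direction of [BK]. Its proof is included for completeness.
- The reduction of equivariant harmonic maps to ordinary differential equations is classical [ER].
- Reading a potential off Cauchy data is in the spirit of Brander and Dorfmeister [BD].
- Turning intrinsic symmetries into rigid motions by Bonnet's theorem is as in [Sm, DH].
- Applying the intermediate value theorem near a pole is also the last step of [BK].

## 2. Definitions

Let $G$ be a compact semisimple Lie group with an automorphism $\tau$ of order $k\ge2$. Let $(G^\tau)_0\subset K\subset G^\tau$, and put $o=eK\in G/K$. Let $\mathfrak g_\ell\subset\mathfrak g^{\mathbb C}$ be the $e^{2\pi i\ell/k}$-eigenspace of $\tau$. Then $\mathfrak g=\mathfrak k\oplus\mathfrak m$, where $\mathfrak k^{\mathbb C}=\mathfrak g_0$ and $\mathfrak m^{\mathbb C}$ is the sum of the other eigenspaces. We identify $T_o(G/K)$ with $\mathfrak m$ and write $z=x+iy$.

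**Primitive harmonic maps.** A *frame* of $\varphi:\mathbb C\to G/K$ is a map $F:\mathbb C\to G$ with $\varphi=F\cdot o$. Write $F^{-1}dF=\alpha_{\mathfrak k}+\alpha_{\mathfrak m}$, and let $\alpha'_{\mathfrak m}$ be the $(1,0)$-part of $\alpha_{\mathfrak m}$. The map $\varphi$ is *primitive harmonic* if, for one and hence every frame,

$$
\alpha'_{\mathfrak m}\ \text{ takes values in }\mathfrak g_{-1}
\qquad\text{and}\qquad
d\alpha'_{\mathfrak m}+[\alpha_{\mathfrak k}\wedge\alpha'_{\mathfrak m}]=0. \tag{1}
$$

For $k=2$ the first condition is vacuous. For $k>2$ the first implies the second, which is then the $\mathfrak g_{-1}$-part of the Maurer–Cartan equation. So (1) agrees with the definition in [BK].

Let $\nabla$ be the canonical connection of $G/K$. Along $\varphi$ it is given by $\nabla(F\cdot u)=F\cdot(du+[\alpha_{\mathfrak k},u])$ for $\mathfrak m$-valued functions $u$. Since $d\varphi=F\cdot\alpha_{\mathfrak m}$, the equation in (1) says that $\nabla_{\bar z}\varphi_z=0$. Its real part is the familiar equation

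$$
\nabla_x\varphi_x+\nabla_y\varphi_y=0. \tag{2}
$$

**Equivariance.** For $A\in\mathfrak g$, the map $\varphi$ is *$A$-equivariant* if $\varphi(x+iy)=\exp(xA)\cdot\varphi(iy)$ for all $x,y\in\mathbb R$. It is *equivariant* if this holds for some $A$.

**Potentials.** Let $\Lambda G^{\mathbb C}_\tau$ be the group of smooth loops $g:S^1\to G^{\mathbb C}$ with $g(e^{2\pi i/k}\lambda)=\tau g(\lambda)$, and let $\Lambda G_\tau$ be the subgroup of $G$-valued loops. Fix an Iwasawa decomposition $K^{\mathbb C}=KB$. Let $\Lambda_+\subset\Lambda G^{\mathbb C}_\tau$ consist of the loops that extend holomorphically to $|\lambda|<1$ with $g(0)\in B$. The loop group Iwasawa decomposition [PS, DPW] states that multiplication

$$\Lambda G_\tau\times\Lambda_+\to\Lambda G^{\mathbb C}_\tau$$

is a diffeomorphism.

A *degree one potential* is a form $\xi\,dz$ with

$$
\xi(\lambda)=\lambda^{-1}\xi_{-1}+\xi_0+\lambda\,\overline{\xi_{-1}},\qquad \xi_{-1}\in\mathfrak g_{-1},\quad \xi_0\in\mathfrak k .
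$$

Factor $\exp(z\xi)=F(z)\,b(z)$ with $F(z)\in\Lambda G_\tau$ and $b(z)\in\Lambda_+$. The potential *generates* the maps

$$\varphi^{\xi,\lambda}(z)=F(z)(\lambda)\cdot o,\qquad\lambda\in S^1 .$$

We write $\varphi^\xi=\varphi^{\xi,1}$.

## 3. Proof of Theorem A

Translation by an element of $G$ preserves equivariance and (1), so we may assume $\varphi(0)=o$. Theorem A therefore follows from this more explicit statement.

**Theorem A′.**

**(a)** *For every degree one potential and every $\lambda\in S^1$, the map $\varphi^{\xi,\lambda}$ is primitive harmonic and $\xi(\lambda)$-equivariant. Moreover $\varphi^\xi(0)=o$ and $\varphi^\xi_z(0)=\xi_{-1}$.*

**(b)** *If $\varphi$ is primitive harmonic and $A$-equivariant with $\varphi(0)=o$, then $\varphi=\varphi^\xi$ for*

$$
\xi=\lambda^{-1}\varphi_z(0)+A_{\mathfrak k}+\lambda\,\varphi_{\bar z}(0). \tag{3}
$$

*Proof of (a).* Since $\exp(x\xi)\in\Lambda G_\tau$, uniqueness of the factorisation gives $F(x+iy)=\exp(x\xi)F(iy)$. This proves equivariance. Next,

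$$F^{-1}dF=(\operatorname{Ad}b\ \xi)\,dz-db\,b^{-1}.$$

The right side contains no power of $\lambda$ below $\lambda^{-1}$. Its $\lambda^{-1}$-coefficient is the $\mathfrak g_{-1}$-valued $(1,0)$-form $\beta=\operatorname{Ad}(b|_{\lambda=0})\,\xi_{-1}\,dz$. The left side is real and $\tau$-twisted, so it equals $\lambda^{-1}\beta+\alpha_0+\lambda\bar\beta$, where $\alpha_0$ takes values in $\mathfrak k$. The $\lambda^{-1}$-coefficient of the Maurer–Cartan equation is $d\beta+[\alpha_0\wedge\beta]=0$, so (1) holds for each $\lambda$. At $z=0$ we have $F=b=1$ and $\beta=\xi_{-1}dz$, which gives the last assertion. ∎

*Proof of (b).* By (1) we have $\varphi_z(0)\in\mathfrak g_{-1}$, so (3) defines a degree one potential. Equivariance gives $\varphi_x(0)=A_{\mathfrak m}$, so $\xi(1)=A$. By (a), the maps $\varphi$ and $\varphi^\xi$ are both $A$-equivariant solutions of (2), and they have the same value and differential at $0$.

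Let $X$ be the vector field on $G/K$ induced by $A$. Any $A$-equivariant solution $\psi$ of (2) has $\psi_x=X\circ\psi$, so the curve $\gamma(y)=\psi(iy)$ satisfies

$$\nabla_{\gamma'}\gamma'=-(\nabla_XX)\circ\gamma .$$

A solution of this second order ordinary differential equation is determined by $\gamma(0)$ and $\gamma'(0)$. Hence $\varphi=\varphi^\xi$ on the imaginary axis, and by equivariance everywhere. ∎

The maps $\varphi^{\xi,\lambda}$ form the associated family of $\varphi$. So equivariance of the whole associated family, an intermediate step in [BK], is here a consequence.

## 4. Proof of Theorem B

This section is independent of §§2–3. We use Bonnet's theorem: a metric and a symmetric form on $\mathbb C$ satisfying the Gauss–Codazzi equations are the fundamental forms of an immersion into $\mathbb R^3$, unique up to a proper rigid motion. The immersion is found by integrating the linear frame equations. Once its initial frame is fixed, it and its derivatives therefore depend continuously on parameters.

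### Step 1. The Delaunay surface

We first derive the classical facts that we need. Parametrise the surface conformally as

$$f(x+iy)=\big(r(y)\cos x,\ r(y)\sin x,\ h(y)\big),\qquad r>0,\quad r'^2+h'^2=r^2,$$

with unit normal $f_x\times f_y/r^2$ and constant mean curvature $H\neq0$. The equation $\Delta f=2Hf_x\times f_y$ reads

$$r''-r=2Hrh',\qquad h''=-2Hrr'.$$

Hence $h'=c-Hr^2$ for a constant $c$. Since $\mathrm{II}(\partial_x,\partial_x)=-h'$ and $\mathrm{II}(\partial_x,\partial_y)=0$, the fundamental forms are

$$
\mathrm I=r^2|dz|^2,\qquad \mathrm{II}=H\,\mathrm I-c\operatorname{Re}(dz^2). \tag{4}
$$

Here $c\ne0$ because the surface is not a sphere. The function $u=\log r$ satisfies

$$
u''=2Hh'+(h'/r)^2=c^2e^{-2u}-H^2e^{2u}. \tag{5}
$$

This describes motion in the proper, strictly convex potential $\frac12(c^2e^{-2u}+H^2e^{2u})$. The solution is non-constant because the surface is not a circular cylinder. So $r$ is defined on all of $\mathbb R$, has a period $q>0$, and has isolated critical points. Integrating the first equality in (5) over a period gives

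$$
d_0:=h(q)-h(0)=-\frac1{2H}\int_0^q(h'/r)^2\,dy\neq0. \tag{6}
$$

The *associated family* consists of the immersions $f^t:\mathbb C\to\mathbb R^3$, $t\in\mathbb R$, with fundamental forms

$$
\mathrm I=r^2|dz|^2,\qquad \mathrm{II}_t=H\,\mathrm I-c\operatorname{Re}(e^{it}dz^2). \tag{7}
$$

The Gauss equation is the same as for (4), and the Codazzi equation holds because $H$ is constant and $ce^{it}dz^2$ is holomorphic. In the notation of [BK], $e^{it}=\lambda^{-2}$. We give $f^t$ the same frame at $0$ as $f^0=f$.

### Step 2. Screw motions

The forms (7) are invariant under translation by $\Gamma=\mathbb R+iq\mathbb Z$. By Bonnet's theorem there is a homomorphism $\rho_t$ from $\Gamma$ to the group of proper rigid motions, depending continuously on $t$, such that

$$f^t(z+\delta)=\rho_t(\delta)f^t(z)\qquad(\delta\in\Gamma).$$

Let $S(\theta,d)$ denote rotation through $\theta$ about the axis $\mathbb Re_3$, followed by translation by $d\,e_3$. Then $\rho_0(s)=S(s,0)$ for real $s$, and $\rho_0(iq)=S(0,d_0)$.

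For $t$ in a small interval $[0,\varepsilon]$, with $0<\varepsilon<\pi/2$, the one-parameter group $\rho_t|_{\mathbb R}$ still has non-zero angular velocity. It therefore has an oriented axis, which varies continuously with $t$. After moving $f^t$ by a rigid motion that depends continuously on $t$ and is the identity at $t=0$, we may assume that this axis is $\mathbb Re_3$. The motion $\rho_t(iq)$ commutes with $\rho_t|_{\mathbb R}$, so it preserves the oriented axis. Thus

$$
\rho_t(s)=S(\omega s,\,vs)\quad(s\in\mathbb R),\qquad \rho_t(iq)=S(\theta,d). \tag{8}
$$

Here $\omega,v,\theta,d$ are continuous real functions of $t\in[0,\varepsilon]$, with values $1,0,0,d_0$ at $t=0$.

### Step 3. Closing the period

Let $\nu$ be the unit normal of $f^t$. By (8),

$$f^t_x=\omega\,e_3\times f^t+v\,e_3,\qquad \nu_x=\omega\,e_3\times\nu .$$

Conformality gives $\nu\times f^t_y=-f^t_x$. Hence, by (7),

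$$
c\sin t=\mathrm{II}_t(\partial_x,\partial_y)=-\langle\nu_x,f^t_y\rangle=-\omega\langle e_3,\nu\times f^t_y\rangle=\omega\langle e_3,f^t_x\rangle=\omega v. \tag{9}
$$

In particular $v\neq0$ for $0<t\le\varepsilon$, so $f^t$ is invariant under screw motions of non-zero pitch.

For these $t$, put $\delta(t)=-d/v+iq$, a non-zero element of $\Gamma$. By (8) and (9), $\rho_t(\delta(t))$ is the pure rotation through the angle

$$
\Theta(t)=\theta-\frac{\omega d}{v}=\theta-\frac{\omega^2d}{c\sin t}.
$$

The function $\Theta$ is continuous on $(0,\varepsilon]$. By (6), $|\Theta(t)|\to\infty$ as $t\to0$. The intermediate value theorem gives a strictly decreasing sequence $t_n\to0$ with $\Theta(t_n)\in2\pi\mathbb Z$. Then $\rho_{t_n}(\delta(t_n))$ is the identity. So $f^{t_n}$ descends to an immersion of the cylinder $\mathbb C/\delta(t_n)\mathbb Z$ with screw-motion symmetry.

### Step 4. Non-congruence

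By (7), the Gauss curvature of $f^t$ is $H^2-c^2/r(y)^4$. On the dense open set where $r'\neq0$, its level curves are the lines $y=\text{const}$. The principal directions are those in which $e^{it}dz^2$ is real, that is, $\arg dz\equiv-t/2 \pmod{\pi/2}$.

So for $0\le t\le\pi/2$, the least angle between a level curve of the Gauss curvature and a principal direction is exactly $t/2$. This angle is unchanged by reparametrisation and by all isometries of $\mathbb R^3$. The surfaces $f^{t_n}$ are therefore pairwise non-congruent, even locally. ∎
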